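# Berry–Esseen bounds for exponential random graphs throughout the replica symmetric phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem, with the optimal Berry–Esseen rate $1/n$, for subgraph counts in dense exponential random graph models at every interior point of the replica symmetric phase. The parameters may have any signs. The proof combines exchangeable pairs under the general linearity condition of Zhang (2021) with an approximate solution of the Poisson equation for the Gibbs sampler. It also yields a complete asymptotic expansion of the normalizing constant. As an application, we determine upper and lower tail probabilities of subgraph counts in dense Erdős–Rényi graphs up to a constant factor, in the interior of their replica symmetric regions.

**MSC:** Primary 60F05; secondary 05C80, 60F10.

## 1 Introduction

Let $\mathcal E_n$ be the set of unordered pairs from $[n]=\{1,\dots,n\}$, and identify a graph on $[n]$ with a vector $x\in\{0,1\}^{\mathcal E_n}$. For a simple graph $H$ with $v(H)$ vertices and $e(H)$ edges, and for $y\in\mathbb R^{\mathcal E_n}$, let $\hat t_H(y)$ be the average of $\prod_{ab\in E(H)}y_{\phi(a)\phi(b)}$ over all injections $\phi:V(H)\to[n]$. Fix graphs $H_1=K_2,H_2,\dots,H_\ell$ and $\beta\in\mathbb R^\ell$. The *exponential random graph* $X$ has the law
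$$
\mathbb P(X=x)=\frac{\exp\mathcal H(x)}{Z_n},\qquad \mathcal H(x)=n(n-1)\sum_{i=1}^\ell\beta_i(n)\,\hat t_{H_i}(x).\tag{1.1}
$$
Here $\beta_i(n)$ is any rational function of $n$ with limit $\beta_i$. This covers the usual normalizations. In particular, homomorphism counts are obtained by adding graphs whose coefficients tend to zero.

A graphon is a symmetric measurable function $w:[0,1]^2\to[0,1]$. For a bounded symmetric function $w$, let $t_H(w)=\int\prod_{ab\in E(H)}w(\xi_a,\xi_b)\,d\xi$. Put $T=\sum_i\beta_it_{H_i}$ and $I(u)=u\log u+(1-u)\log(1-u)$. Chatterjee and Diaconis (2013) showed that $n^{-2}\log Z_n$ tends to the maximum over graphons of
$$
\mathcal F(w)=T(w)-\frac12\int I(w),
$$
and that $X$ is close in cut distance to the set of maximizers. Let $\mathcal U$ be the set of $\beta$ for which the maximizer is unique and constant. We call $\mathcal U$ the *replica symmetric phase*. Subgraph counts obey a law of large numbers there, and the question is whether they obey a central limit theorem.

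The question is well understood for ferromagnetic models, where $\beta_2,\dots,\beta_\ell\ge0$. Mukherjee and Xu (2023) studied the two-star model, Bianchi, Collet and Magnanini (2024) the edge–triangle model, and Ganguly and Nam (2024) partial sums of edges. Fang, Liu, Shao and Zhao (2024) proved the central limit theorem in the subcritical region of Bhamidi, Bresler and Sly (2011), and Winstein (2025) reached low temperatures. Critical fluctuations are studied by Liu, Shao, Shi and Xu (2026).

The work closest to ours is Liu, Liu and Lu (2026). They obtained the rate $1/n$ for ferromagnetic subcritical models. They also treated small signed perturbations of such models and, for the edge–triangle model, the Dobrushin range $-1/3<\beta_2<0$.

To our knowledge, the question has remained open for general signs. Negative parameters occur in the alternating specifications of Snijders, Pattison, Robins and Handcock (2006) and in the study of lower tails. When they are large, the Gibbs sampler is not monotone and Dobrushin's condition fails.

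We prove the central limit theorem, with the optimal rate, on the whole interior of $\mathcal U$. The starting point is the Berry–Esseen theorem of Zhang (2021) for exchangeable pairs. Instead of a linear regression condition on $W-W'$, it asks for some antisymmetric function $D$ of the pair with
$$
\mathbb E\{D\mid X\}=\lambda(W+R).\tag{1.2}
$$
Chatterjee (2007) had used such functions for concentration. For generalized $U$-statistics, Zhang constructs $D$ by dividing each term of the decomposition of Janson and Nowicki (1991) by its number of edges. Under (1.1), these terms are no longer eigenfunctions of the Gibbs sampler. We show that the sampler acts on them triangularly, up to small errors, when graphs are ordered by the size of a spanning forest. Replica symmetry keeps the diagonal away from zero, so $D$ can still be constructed and no contraction is needed.

Section 2 states the main results and Section 3 gives applications. Section 4 sets up the exchangeable pair. The main theorems are proved in Section 5 and the remaining results in Section 6. Four lemmas are proved in the appendix.

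## 2 Main results

For $p\in(0,1)$, let $q=1-p$ and $I_p(u)=u\log(u/p)+(1-u)\log((1-u)/q)$. Evaluating $T$ at the constant $u$ gives a polynomial $T(u)$. Multiplying out the products in $T$, we get
$$
T(p+U)=T(p)+T'(p)\int U+N(U),\qquad N(U)=\sum_Hc_H\,t_H(U).\tag{2.1}
$$
The sum is over graphs with at least two edges and no isolated vertices. The coefficients are $c_H=\sum_i\beta_i\operatorname{sub}(H,H_i)p^{e(H_i)-e(H)}$, where $\operatorname{sub}(H,F)$ is the number of copies of $H$ in $F$. We work under the following condition.

**(R)** There are $p,\theta\in(0,1)$ such that $2T'(p)=\log(p/q)$ and
$$
N(w-p)\le\frac\theta2\int I_p(w)\quad\text{for every graphon }w.
$$

When $2T'(p)=\log(p/q)$, we have $\mathcal F(w)-\mathcal F(p)=N(w-p)-\frac12\int I_p(w)$. Thus the same inequality with $\theta=1$ says exactly that $p$ is a maximizer.

**Proposition 2.1.** *Condition (R) holds at every interior point of $\mathcal U$, with $p$ equal to the maximizer.*

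Let $P_3$ be the path with two edges and $2K_2$ the graph made of two disjoint edges. Define
$$
\lambda_0=2pq\,T''(p)=4pq(c_{P_3}+c_{2K_2}),\qquad\lambda_1=2pq\,c_{P_3},\qquad\lambda_2=6pq\,c_{K_3}.\tag{2.2}
$$
Lemma 5.1 shows that (R) implies $\lambda_0,\lambda_1\le\theta$. Throughout, $n$ is large, constants do not depend on $n$, and $\Phi$ is the standard normal distribution function.

**Theorem 2.2.** *Assume (R). Let $f=\sum_F\alpha_F\hat t_F$ be a fixed finite linear combination, put $f(u)=\sum_F\alpha_Fu^{e(F)}$, and suppose that $f'(p)\ne0$. Then*
$$
\mathbb Ef(X)=f(p)+O(n^{-1}),\qquad\operatorname{Var}f(X)=\frac{2pq\,f'(p)^2}{(1-\lambda_0)n^2}+O(n^{-3}),
$$
*and*
$$
\sup_{z\in\mathbb R}\left|\mathbb P\left[\frac{f(X)-\mathbb Ef(X)}{\sqrt{\operatorname{Var}f(X)}}\le z\right]-\Phi(z)\right|\le\frac Cn.
$$
*In particular, the last bound holds for the number of copies of any fixed graph with at least one edge.*

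**Remark 2.3.** The rate cannot be improved. The number of edges is an integer with standard deviation $O(n)$, so it has an atom of mass at least $c/n$.

The theorem includes every ferromagnetic model for which $T(u)-I(u)/2$ has a unique maximizer with negative second derivative. Indeed, $(1+\varepsilon)N(u-p)\le I_p(u)/2$ then holds for all constants $u$ if $\varepsilon$ is small. It extends to graphons because ferromagnetic models have constant maximizers (Chatterjee and Diaconis, 2013, Theorem 4.1). We do not treat the boundary of $\mathcal U$ or phases with nonconstant maximizers.

The second theorem concerns the normalizing constant. Let $\mathbb P_0$ and $\mathbb E_0$ refer to the Erdős–Rényi graph $G(n,p)$.

**Theorem 2.4.** *Assume (R). There are constants $\kappa_0,\kappa_1,\dots$ such that, for every $J\ge0$,*
$$
\log Z_n=\mathbb E_0\mathcal H-\binom n2I(p)+\kappa n+\sum_{j=0}^{J-1}\kappa_jn^{-j}+O(n^{-J}),
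$$
*where $\mathbb E_0\mathcal H=n(n-1)\sum_i\beta_i(n)p^{e(H_i)}$ and*
$$
\kappa=-\frac12\bigl\{\log(1-\lambda_1)+\lambda_1\bigr\}+\frac{pq\,\lambda_2^2}{12}.\tag{2.3}
$$

**Remark 2.5.** For arbitrary parameters, Chatterjee and Dembo (2016) approximate $\log Z_n$ with error $O(n^{2-c})$. In the interior of $\mathcal U$, Theorem 2.4 gives $Z_n$ itself to any polynomial relative accuracy.

## 3 Applications

### 3.1 The repulsive edge–triangle model

Let $T=\beta_1t_{K_2}+\beta_2t_{K_3}$ with $\beta_2<0$. Replica symmetry is known to break when $\beta_2$ is sufficiently negative (Chatterjee and Diaconis, 2013; Aristoff and Radin, 2013). Put
$$
b^*=\min_{0<u\le1/2}\frac{I_{1/2}(1/2+u)}{2u^3}\approx2.69.
$$

**Theorem 3.1.** *Condition (R), and hence Theorems 2.2 and 2.4, hold in each of the following cases:*

1. *$\beta_1\in\mathbb R$ and $-1\le\beta_2<0$;*
2. *$\beta_1=-3\beta_2/4$ and $-b^*<\beta_2<0$.*

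*If $\beta_1=-3\beta_2/4$ and $\beta_2<-b^*$, then no maximizer of $\mathcal F$ is constant.*

On the line in case 2, the central limit theorem therefore extends from $-1/3$ to the point where symmetry breaks.

### 3.2 Tails of subgraph counts in Erdős–Rényi graphs

Fix a graph $F$ with $k\ge1$ edges and distinct $\rho,p\in(0,1)$. The *tail constraint* is $t_F\ge p^k$ if $p>\rho$, and $t_F\le p^k$ if $p<\rho$. Let $\pi_n$ be the probability that $\hat t_F(G(n,\rho))$ satisfies this constraint. Call $(\rho,p)$ *replica symmetric* if the constant $p$ minimizes $\int I_\rho(w)$ among graphons satisfying the constraint.

For such pairs, Chatterjee and Varadhan (2011) give $\log\pi_n=-\binom n2I_\rho(p)+o(n^2)$. For upper tails of triangles, Chatterjee and Dey (2010) obtained the error $O(n^{3/2})$ in part of the region. Lubetzky and Zhao (2015) determined the region for upper tails of regular graphs, and Zhao (2017) studied it for lower tails.

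**Theorem 3.2.** *Let $(\rho,p)$ be an interior point of the set of replica symmetric pairs. Put $\Lambda=I_\rho'(p)$, and define $\kappa$ by (2.3) with*
$$
\lambda_1=\frac{q\Lambda\operatorname{sub}(P_3,F)}{k},\qquad\lambda_2=\frac{3q\Lambda\operatorname{sub}(K_3,F)}{kp}.
$$
*Then $\lambda_1<1$ and*
$$
\log\pi_n=-\binom n2I_\rho(p)+\kappa n-\log n+O(1).
$$

**Remark 3.3.** For triangles, $\kappa=-\frac12\{\log(1-q\Lambda)+q\Lambda\}+q^3\Lambda^2/(12p)$. The proof uses a negative parameter even for upper tails. We add a quadratic penalty to the exponential tilt, as in the generalized ensembles of Costeniuc, Ellis, Touchette and Turkington (2005).

## 4 A Berry–Esseen bound for the Gibbs sampler

We use the following result.

**Theorem 4.1** (Zhang, 2021, Theorem 4.1). *Let $(X,X')$ be an exchangeable pair, let $W=\phi(X)$ have mean $0$ and variance $1$, and put $\Delta=\phi(X)-\phi(X')$. Let $D$ be an antisymmetric function of $(X,X')$ satisfying (1.2) with a constant $\lambda>0$. Let $D^*\ge|D|$ be a symmetric function of $(X,X')$. Then*
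$$
\sup_z|\mathbb P[W\le z]-\Phi(z)|\le\mathbb E\Bigl|1-\frac1{2\lambda}\mathbb E\{D\Delta\mid W\}\Bigr|+\frac1\lambda\mathbb E\bigl|\mathbb E\{D^*\Delta\mid W\}\bigr|+\mathbb E|R|.
$$

For a function $f$ on $\{0,1\}^{\mathcal E_n}$, let $\partial_ef$ be its value with $x_e=1$ minus its value with $x_e=0$. We write $f$ for $f(X)$ and $\operatorname{sd}$ for standard deviation. Put
$$
m_e=\mathbb E\{X_e\mid X_{e'},\,e'\ne e\},\qquad Lf=\sum_e(m_e-X_e)\,\partial_ef.
$$
Conditioning on all coordinates other than $e$ gives
$$
\mathbb E\{(X_e-m_e)f\}=\mathbb E\{m_e(1-m_e)\,\partial_ef\}.\tag{4.1}
$$
Consequently,
$$
\mathbb ELg=0,\qquad\operatorname{Cov}(f,-Lg)=\sum_e\mathbb E\{m_e(1-m_e)\,\partial_ef\,\partial_eg\}.\tag{4.2}
$$

**Corollary 4.2.** *Let $f,g$ be functions with $\sigma=\operatorname{sd}(f)>0$. Put $W=(f-\mathbb Ef)/\sigma$ and $\Gamma=\frac12\sum_e|X_e-m_e|\,\partial_ef\,\partial_eg$. Then $|\mathbb E\Gamma-\sigma^2|\le\sigma\operatorname{sd}(f+Lg)$, and*
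$$
\sup_z|\mathbb P[W\le z]-\Phi(z)|\le\frac{\operatorname{sd}(\Gamma)+\max_e\|\partial_eg\|_\infty\,\mathbb E|Lf|}{\sigma^2}+\frac{2\operatorname{sd}(f+Lg)}\sigma.
$$

*Proof.* Given the other coordinates, $|X_e-m_e|$ has mean $2m_e(1-m_e)$. By (4.2), $\mathbb E\Gamma=\sigma^2-\operatorname{Cov}(f,f+Lg)$, which proves the first claim.

Obtain $X'$ from $X$ by resampling a uniformly chosen coordinate from its conditional law. Let $D=(g(X)-g(X'))/\sigma$. Then (1.2) holds with $\lambda=\binom n2^{-1}$ and $R=-(f+Lg-\mathbb Ef)/\sigma$. Moreover,
$$
\mathbb E\{D\Delta\mid X\}=2\lambda\Gamma/\sigma^2,\qquad\mathbb E\{\Delta\mid X\}=-\lambda Lf/\sigma.
$$
Apply Theorem 4.1 with the constant $D^*=\max_e\|\partial_eg\|_\infty/\sigma$. By Jensen's inequality, we may condition on $X$ in place of $W$. ∎

## 5 Proofs of Theorems 2.2 and 2.4

### 5.1 Notation and lemmas

Assume (R). Let $y_e=X_e-p$ and $\tau_H=\hat t_H(y)$. Isolated vertices do not affect $\tau_H$ and are discarded. The empty graph has $\tau_H=1$. The expansion (2.1) is also valid for injective densities, so
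$$
\frac{d\mathbb P}{d\mathbb P_0}=\frac{\exp V}{\mathbb E_0\exp V},\qquad\log Z_n=\mathbb E_0\mathcal H-\binom n2I(p)+\log\mathbb E_0\exp V,\tag{5.1}
$$
where $V=n(n-1)\sum_Hc_H(n)\tau_H$. This finite sum is over nonempty graphs. Each $c_H(n)$ is rational in $n$ and equals $c_H+O(n^{-1})$. Here $c_{K_2}=0$, because $2T'(p)=I'(p)$.

For $s\in[0,1]$, let $\mathbb P_s$ be the law obtained by replacing $V$ with $sV$. This replaces $\lambda_i$ with $s\lambda_i$ and preserves the inequality in (R). All estimates in this subsection hold uniformly in $s$.

The *rank* $r(H)$ of a graph or edge set is the number of edges in a spanning forest. It is monotone and subadditive.

A *rooted graph* $Q$ has two nonadjacent roots $a,b$, and no isolated vertices other than possibly the roots. Let $\tau_Q(i,j)$ be defined like $\tau_H$, but averaging only over injections with $a\mapsto i$ and $b\mapsto j$. Set $r(Q)=r(Q+ab)-1$. This is the number of nonroot vertices minus the number of components without a root. There are four rooted graphs of rank one:

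- $Q_a$ and $Q_b$, a single edge at the indicated root;
- $Q_0$, a single edge avoiding the roots;
- $Q_{ab}$, a path of two edges joining the roots.

For $ab\in E(H)$, let $H^{ab}$ be $H$ with this edge deleted, rooted at $(a,b)$. It has rank $r(H)-1$, and
$$
n(n-1)\,\partial_{ij}\tau_H=\sum_{(a,b):\,ab\in E(H)}\tau_{H^{ab}}(i,j),\tag{5.2}
$$
where the sum is over ordered pairs. Put $h_e=\partial_eV$, which is bounded. Then $m_e=p+\psi(h_e)$, where $\psi(t)=p\exp(t)/(q+p\exp(t))-p=pq\,t+O(t^2)$. Writing $\langle\cdot\rangle$ for the average over ordered pairs $i\ne j$, we obtain
$$
L\tau_H=-e(H)\tau_H+\sum_{ab\in E(H)}\langle\psi(h)\,\tau_{H^{ab}}\rangle.\tag{5.3}
$$

A *term* is an expression $\alpha(n)\tau_G$, with $G$ rooted or not, where $\alpha(n)$ is rational in $n$ and is $O(n^{-u})$ for a specified integer $u\ge0$. We call $u$ its *order* and $r(G)+2u$ its *weight*. The graphs of rank two are $P_3$, $2K_2$ and $K_3$. Hence (5.2) gives
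$$
pq\,h=\lambda_1(\tau_{Q_a}+\tau_{Q_b})+(\lambda_0-2\lambda_1)\tau_{Q_0}+\lambda_2\tau_{Q_{ab}}+\text{terms of weight at least }2.\tag{5.4}
$$

We write $Y=O_k(\varepsilon)$ if $\|Y\|_k=(\mathbb E|Y|^k)^{1/k}\le C_k\varepsilon$. The next four lemmas are proved in the appendix.

**Lemma 5.1.** *We have $\lambda_0,\lambda_1\le\theta$. For each $\varepsilon>0$ there is $c>0$ such that $\mathbb P[|h_{12}|>\varepsilon]\le\exp(-cn)$ for large $n$.*

**Lemma 5.2.** *For every $k$, every rooted graph $Q$ and every graph $H$,*
$$
h_{12}=O_k(n^{-1/2}),\qquad\tau_Q(1,2)=O_k(n^{-r(Q)/2}),\qquad\tau_H=O_k(n^{-r(H)/2}).
$$
*Moreover, $\tau_{K_2}=O_k(n^{-1})$ and $\tau_{2K_2}=O_k(n^{-2})$. In particular, $\tau_H=O_k(n^{-1})$ for every nonempty $H$.*

**Lemma 5.3.** *Let $G$ be obtained by gluing rooted graphs $Q_1,\dots,Q_j$ at their roots and then forgetting the roots. Then $\langle\tau_{Q_1}\cdots\tau_{Q_j}\rangle$ equals $\tau_G$ plus finitely many terms of order at least one. All these terms, including $\tau_G$, have weight at least $\sum_lr(Q_l)$.*

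**Lemma 5.4.** *For every $H$, we have $\operatorname{sd}(\tau_H)=O(n^{-(r(H)+1)/2})$. Also, $\mathbb E_s\tau_H$ has an asymptotic expansion to all orders in nonnegative integer powers of $1/n$, with coefficients continuous in $s$.*

### 5.2 Proof of Theorem 2.2

Write $Y\equiv Y'$ if $\operatorname{sd}(Y-Y')=O(n^{-2})$. By Lemma 5.4, every unrooted term of order at least one is $\equiv0$. A graph $G$ with at least four vertices either is $2K_2$ or has rank at least three, so $\tau_G\equiv0$ by Lemmas 5.2 and 5.4. Expanding $f$ around $p$ therefore gives
$$
f\equiv f_0\tau_{K_2}+f_1\tau_{P_3}+f_2\tau_{K_3},\qquad f_0=f'(p),
$$
with constants $f_1,f_2$. The same expansion and Lemma 5.2 give $\mathbb Ef=f(p)+O(n^{-1})$.

We now compute $L$ on these three statistics, in the spirit of the embedding method of Reinert and Röllin (2009). In (5.3), replace $\psi$ by its Taylor polynomial of degree three. The error is $O_2(n^{-2})$ by Lemma 5.2. Substitute (5.2) for $h$, apply Lemma 5.3, and drop all terms of order at least one. What remains comes from gluing $H^{ab}$ to one, two or three nonempty rooted graphs, each of which adds a nonroot vertex.

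For $H=K_3$, every glued graph has at least four vertices. For $H=P_3$, take $H^{ab}=Q_a$. The glued graph then has three vertices only when we attach a single copy of $Q_a$. For $H=K_2$, the glued graph is $K_2$ only when we attach a single copy of $Q_a$, $Q_b$ or $Q_0$. By (5.4), there are thus constants $\mu_1,\mu_2$ with
$$
\begin{aligned}
L\tau_{K_2}&\equiv-(1-\lambda_0)\tau_{K_2}+\mu_1\tau_{P_3}+\mu_2\tau_{K_3},\\
L\tau_{P_3}&\equiv-2(1-\lambda_1)\tau_{P_3},\\
L\tau_{K_3}&\equiv-3\tau_{K_3}.
\end{aligned}
$$
Let $g=g_0\tau_{K_2}+g_1\tau_{P_3}+g_2\tau_{K_3}$, where
$$
g_0=\frac{f_0}{1-\lambda_0},\qquad g_1=\frac{f_1+\mu_1g_0}{2(1-\lambda_1)},\qquad g_2=\frac{f_2+\mu_2g_0}3.
$$
Then
$$
\operatorname{sd}(f+Lg)=O(n^{-2}),\qquad\max_e\|\partial_eg\|_\infty=O(n^{-2}).\tag{5.5}
$$

By (5.2), we have $\binom n2\partial_ef=f_0+\tilde f_e$ and $\binom n2\partial_eg=g_0+\tilde g_e$, where $\tilde f$ and $\tilde g$ are fixed linear combinations of densities of nonempty rooted graphs. With $\psi=\psi(h)$, we also have $|X-m|=2pq+(q-p)(y+\psi)-2y\psi$. Hence
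$$
\binom n2\Gamma=\frac12\Bigl\langle\bigl(2pq+(q-p)(y+\psi)-2y\psi\bigr)(f_0+\tilde f)(g_0+\tilde g)\Bigr\rangle,\qquad Lf=\langle(\psi-y)(f_0+\tilde f)\rangle.
$$
Multiply out. Each of $\psi,\tilde f,\tilde g$ is bounded and is $O_k(n^{-1/2})$, so any product containing two of them is $O_2(n^{-1})$. In the other products, replace $\psi$ by $pq\,h$ at a cost $O_2(n^{-1})$. Up to $O(n^{-1})$, each nonconstant product then averages to a combination of $\tau_G$ with $G$ nonempty. Lemma 5.2 gives
$$
\binom n2\Gamma=pq\,f_0g_0+O_2(n^{-1}),\qquad Lf=O_2(n^{-1}).\tag{5.6}
$$

Lemma 5.2 also gives $\sigma=O(n^{-1})$. The first claim of Corollary 4.2, together with (5.5) and (5.6), now yields the variance formula. In particular, $\sigma\ge c/n$. The second claim bounds the Kolmogorov distance by $Cn^{-3}\sigma^{-2}+Cn^{-2}\sigma^{-1}\le C/n$. ∎

### 5.3 Proof of Theorem 2.4

We have $\log\mathbb E_0\exp V=\int_0^1\mathbb E_sV\,ds$. By Lemmas 5.2 and 5.4, the integrand has a uniform expansion in the powers $n,1,n^{-1},\dots$. In view of (5.1), it remains to find the coefficient of $n$. Lemma 5.2 shows that
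$$
\mathbb E_sV=n^2\bigl(c_{P_3}\mathbb E_s\tau_{P_3}+c_{K_3}\mathbb E_s\tau_{K_3}\bigr)+O(n^{1/2}).
$$
Taking expectations in (5.3), we get $\mathbb E\tau_{P_3}=\mathbb E\langle\psi(h)\tau_{Q_a}\rangle$ and $\mathbb E\tau_{K_3}=\mathbb E\langle\psi(h)\tau_{Q_{ab}}\rangle$. Here $\psi(h)$ may be replaced by the four leading terms of (5.4), with error $O(n^{-3/2})$.

Separate the cases where the two nonroot vertices are distinct or equal, and use $y_e^2=pq+(q-p)y_e$. This gives
$$
\langle\tau_{Q_a}^2\rangle=\tau_{P_3}+\frac{pq}n+O_2(n^{-3/2}),\qquad\langle\tau_{Q_{ab}}^2\rangle=\frac{(pq)^2}n+O_2(n^{-3/2}).
$$
For two different rooted graphs of rank one, the glued graph has at least four vertices, and every coincidence of vertices leaves an edge of multiplicity one. The averaged product is therefore $O_2(n^{-3/2})$. Applying these facts under $\mathbb P_s$, we find
$$
\mathbb E_s\tau_{P_3}=\frac{pq\,s\lambda_1}{(1-s\lambda_1)n}+O(n^{-3/2}),\qquad\mathbb E_s\tau_{K_3}=\frac{(pq)^2s\lambda_2}n+O(n^{-3/2}).
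$$
By (2.2), the coefficient of $n$ is
$$
\int_0^1\Bigl(\frac{s\lambda_1^2}{2(1-s\lambda_1)}+\frac{s\,pq\,\lambda_2^2}6\Bigr)ds=\kappa.\qquad∎
$$

## 6 Proofs of other results

### 6.1 Proof of Proposition 2.1

The maximizer $p$ lies in $(0,1)$, since $I'$ is infinite at the endpoints, and it satisfies $2T'(p)=I'(p)$. Consider
$$
T_{\varepsilon,t}(w)=T(w)+\varepsilon N(w-p)+t\int w.
$$
By (2.1), this is a combination of $t_{H_1},\dots,t_{H_\ell}$ plus a constant. If $t_0>0$ is small and $|\varepsilon|,|t|\le t_0$, its parameter lies in $\mathcal U$. The corresponding maximizer $p(\varepsilon,t)$ is continuous, being the unique maximizer of a continuous function on $[0,1]$.

Comparing the values at $p$ and $p(0,t)$ gives $t(p(0,t)-p)\ge0$. The first-order condition shows that $p(\varepsilon,t)=p$ is possible only if $t=0$. Thus $p(0,-t_0)<p<p(0,t_0)$, and these inequalities persist for some $\varepsilon>0$. By the intermediate value theorem, $p(\varepsilon,t)=p$ for some $t$, which must be zero. This means that $(1+\varepsilon)N(w-p)\le\frac12\int I_p(w)$ for all $w$. ∎

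### 6.2 Proof of Theorem 3.1

On constants, $\mathcal F$ is strictly concave. Let $p$ be its stationary point and put $U=w-p$. Since $t_{P_3}(U)\ge0$ and $|t_{K_3}(U)|\le\|U\|_2^3$,
$$
N(U)=\beta_2\bigl(3p\,t_{P_3}(U)+t_{K_3}(U)\bigr)\le|\beta_2|\,\|U\|_2^3.
$$
Pinsker's inequality gives $\|U\|_2^2\le\frac12\int I_p(w)$. This proves case 1 with $\theta=\max(p,q)$.

In case 2, we have $p=1/2$. The power series of $I_{1/2}(1/2+u)$ in $u^2$ has nonnegative coefficients, so Jensen's inequality gives $\int I_{1/2}(w)\ge I_{1/2}(1/2+\|U\|_2)$. Hence (R) holds with $\theta=|\beta_2|/b^*$.

Finally, let $\beta_2<-b^*$ and let $u$ attain the minimum defining $b^*$. Split $[0,1]$ into halves, and take $U=-u$ within the halves and $U=u$ between them. Then $N(U)=|\beta_2|u^3>\frac12\int I_{1/2}(w)$, so $w$ beats the best constant. ∎

### 6.3 Proof of Theorem 3.2

Chatterjee and Varadhan (2011) proved that the step graphon $w_n$ of $G(n,\rho)$ satisfies a large deviation principle in the cut metric, with speed $n^2$ and rate function $\frac12\int I_\rho$. Let $\Psi$ be a constant plus a finite linear combination of densities $t_H$. Their theorem and Varadhan's lemma give
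$$
\limsup_n n^{-2}\log\mathbb P[\Psi(w_n)\ge0]\le-\inf\Bigl\{\tfrac12\int I_\rho(w):\Psi(w)\ge0\Bigr\},\tag{6.1}
$$
$$
\lim_n n^{-2}\log\mathbb E\exp(n^2\Psi(w_n))=\sup_w\Bigl\{\Psi(w)-\tfrac12\int I_\rho(w)\Bigr\}.\tag{6.2}
$$

Put $\gamma=\Lambda/(2kp^{k-1})$, which has the sign of $p-\rho$. For $U=w-p$, write
$$
z(w)=t_F(w)-p^k=kp^{k-1}\int U+N_F(U).
$$

**Step 1.** We show that, for some $M>0$ and $\theta<1$,
$$
\gamma N_F(U)-Mz(w)^2\le\frac\theta2\int I_p(w)\quad\text{for all }w.\tag{6.3}
$$
Choose a replica symmetric pair $(\rho',p)$ with $\rho'$ slightly farther from $p$ than $\rho$ is. The corresponding value of $\gamma$ is $\gamma/\theta_0$ for some $\theta_0\in(0,1)$. Since $I_{\rho'}(w)=I_{\rho'}(p)+I'_{\rho'}(p)U+I_p(w)$, replica symmetry implies
$$
\gamma N_F(U)\le\frac{\theta_0}2\int I_p(w)\quad\text{whenever }z(w)=0.\tag{6.4}
$$

Fix $\theta\in(\theta_0,1)$, and suppose that (6.3) fails at some $w=w_M$ for each integer $M$. Then $U\ne0$. Since $|N_F(U)|\le C\|U\|_2^2$, we have $z=o(\|U\|_2)$ as $M\to\infty$.

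Let $\xi=0$ if $z\ge0$ and $\xi=1$ otherwise. Choose $t\in[0,1)$ so that $w'=(1-t)w+t\xi$ has $z(w')=0$. If $z\ge0$, then $(1-t)^k(p^k+z)=p^k$, so $t=O(z)$. If $z<0$, then
$$
|z|\ge t^k(1-t_F(w))\ge t^k(1-p^k),\qquad|z|=t\bigl(kp^{k-1}q+O(\|U\|_2+t)\bigr).
$$
The first relation follows from $\prod_{i\le k}(w_i+t(1-w_i))\ge\prod w_i+t^k(1-\prod w_i)$, and the second from differentiating in $t$. The first gives $t\to0$. The second gives $t=O(|z|)$ along any subsequence on which $\|U\|_2\to0$. In all cases, $t=o(\|U\|_2)$.

Every graph in $N_F$ has at least two edges, so $|N_F(w'-p)-N_F(U)|\le Ct(\|U\|_2+t)$. Wherever $w'\ne w$, convexity gives
$$
I_p(w')-I_p(w)\le\frac t{1-t}\,I_p'(w')(\xi-w')\le Ct\,|w'-p|.
$$
Applying (6.4) to $w'$, we get $\gamma N_F(U)\le\frac{\theta_0}2\int I_p(w)+o(\|U\|_2^2)$. By Pinsker's inequality, this contradicts the choice of $w_M$ for large $M$.

**Step 2.** Let $\mathbb Q$ be the law of $G(n,\rho)$, put $\hat z=\hat t_F(x)-p^k$, and take
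$$
\mathcal H(x)=\log\mathbb Q(x)+n(n-1)(\gamma\hat z-M\hat z^2).
$$
Splitting $\hat t_F^2$ according to the overlap of the two copies shows that $\mathcal H$ has the form (1.1), up to an additive constant. Such a constant shifts $\log Z_n$ and $\mathbb E_0\mathcal H$ equally.

For this model, $2T'(p)=\log(p/q)$ and $N=\gamma N_F-Mz^2$. Thus (6.3) is condition (R). The square $z^2$ contributes only disconnected graphs to (2.1), so $\lambda_1$ and $\lambda_2$ have the values stated in the theorem. Since $\mathbb E_0\hat z=0$ and $\mathbb E_0\hat z^2=O(n^{-2})$, Theorem 2.4 gives
$$
\log Z_n=-\binom n2I_\rho(p)+\kappa n+O(1).\tag{6.5}
$$

Let $Y=n(n-1)\gamma\hat z$, so that $\pi_n=\mathbb Q[Y\ge0]$. Fix $\varepsilon\in(0,1)$ with $M\varepsilon\le|\gamma|/2$. For any fixed $K>0$ and large $n$,
$$
\exp(-K)\,\mathbb P[0\le Y\le K]\le\frac{\mathbb Q[Y\ge0,\ |\hat z|\le\varepsilon]}{Z_n}\le\sum_{j\ge0}\exp(-j/2)\,\mathbb P[j\le Y<j+1].
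$$
By Theorem 2.2, $Y$ has mean $O(n)$ and standard deviation of order $n$ under $\mathbb P$. The Berry–Esseen bound then gives $\mathbb P[j\le Y<j+1]\le C/n$ and $\mathbb P[0\le Y\le K]\ge(cK-C)/n$. Choosing $K$ large shows that the middle ratio is of order $1/n$.

It remains to bound $\mathbb Q[Y\ge0,|\hat z|>\varepsilon]$. Suppose that $\operatorname{sgn}(\gamma)z(w)\ge\varepsilon/2$, and let $t=\varepsilon/(2k)$. The graphon $(1-t)w+t\rho$ satisfies the tail constraint. Replica symmetry and convexity give $I_\rho(p)\le(1-t)\int I_\rho(w)$. By (6.1), the probability in question is at most $\exp\{-\binom n2I_\rho(p)-cn^2\}$. Together with (6.5), this proves the theorem. ∎

## Appendix A Proofs of the lemmas

We write the proofs for $s=1$. Apart from the use of (6.2), they involve only the inequality in (R) and bounds on the coefficients, so they are uniform in $s$.

### A.1 Proof of Lemma 5.1

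Applying (R) to constants tending to $p$ gives $\lambda_0\le\theta$.

Next, fix $u\in[-p,q]$. Let $U=u$ on pairs with exactly one coordinate in $[0,\eta]$, and $U=0$ elsewhere. If $H$ is the star $K_{1,j}$ with $j\ge2$, then $t_H(U)=\eta u^j+O(\eta^2)$. If $H$ is not a star, then $t_H(U)=O(\eta^2)$. Letting $\eta\to0$ in (R), we obtain
$$
S(u):=\sum_{j\ge2}c_{K_{1,j}}u^j\le\theta I_p(p+u).\tag{A.1}
$$
Letting $u\to0$ gives $\lambda_1\le\theta$.

For the second claim, we first control the cut norm and then treat one vertex at a time. Bresler, Nagaraj and Nichani (2024) take a similar route for ferromagnetic models. Let
$$
\|y\|_\square=n^{-2}\max_{\xi,\xi'\in[-1,1]^n}\Bigl|\sum_{i\ne j}y_{ij}\xi_i\xi'_j\Bigr|.
$$
The maximum is attained at sign vectors. By Hoeffding's inequality, $\mathbb P_0[\|y\|_\square>\eta]\le\exp(-c_\eta n^2)$ for fixed $\eta>0$ and large $n$.

We have $V=n^2N(w_n-p)+O(n)$, where $w_n$ is the step graphon of $X$. Thus (6.2) and (R) give $\mathbb E_0\exp(V/\theta)=\exp(o(n^2))$. By Jensen's inequality, the same upper bound holds uniformly for $sV$, and $\mathbb E_0\exp(sV)\ge1$. Hölder's inequality now gives $\mathbb P[B]\le\exp(o(n^2))\,\mathbb P_0[B]^{1-\theta}$ for every event $B$. Hence
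$$
\mathbb P[\|y\|_\square>\eta]\le\exp(-c'_\eta n^2).\tag{A.2}
$$

Consider a density of $y$ in which the images of some vertices are prescribed. If the graph has an edge with neither endpoint prescribed, then the density is $O(\|y\|_\square)$. To see this, sum over the two endpoints of that edge first.

Condition on the edges not incident to vertex $1$. The edges at vertex $1$ affect $\|y\|_\square$ by at most $2/n$. By (A.2), outside an event of probability $\exp(-c'_\eta n^2)$ we may assume that $\|y\|_\square\le2\eta$ for all values of these edges. Put $\delta_i=(n-1)^{-1}\sum_{j\ne i}y_{ij}$.

A fraction $1/n$ of the injections of $H$ send a given vertex to $1$. The corresponding density is $O(\eta)$, unless $H=K_{1,j}$ and that vertex is its centre. In that case it is $\delta_1^j+O(n^{-1})$. Therefore
$$
V=V_0+(n-1)S(\delta_1)+O(\eta n),
$$
where $V_0$ does not depend on the edges at vertex $1$.

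Jensen's inequality gives $\mathbb E_0\exp\{(n-1)S(\delta_1)\}\ge c$. The variable $\delta_1$ takes $n$ values, and $\mathbb P_0[\delta_1=u]\le\exp\{-(n-1)I_p(p+u)\}$. By (A.1), we get $\mathbb E_0\exp\{(n-1)S(\delta_1)/\theta\}\le n$. Hölder's inequality shows that the conditional probabilities satisfy
$$
\mathbb P[B\mid\cdot\,]\le Cn\exp(C\eta n)\,\mathbb P_0[B\mid\cdot\,]^{1-\theta}.
$$

Under the conditional law $\mathbb P_0$, both $\delta_1$ and $\tau_{Q_{ab}}(1,2)$ are averages of independent bounded centred variables. Take $\eta$ much smaller than $\varepsilon^2$. By Hoeffding's inequality and symmetry, $|\delta_1|$, $|\delta_2|$ and $|\tau_{Q_{ab}}(1,2)|$ are all at most $\varepsilon$, except with $\mathbb P$-probability $\exp(-cn)$.

For every nonempty $Q$, the density $\tau_Q(1,2)$ is either $O(\|y\|_\square)$ or, up to $O(n^{-1})$, a nonempty product of these three quantities. By (5.2), $|h_{12}|\le C\varepsilon$ outside the exceptional events. ∎

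### A.2 Proof of Lemma 5.2

It suffices to consider even $k$.

**Step 1: two preliminary bounds.** For distinct pairs $e,e'$, the difference $\partial_{e'}h_e$ is $O(n^{-1})$ if they meet and $O(n^{-2})$ otherwise. Hence, for $A\subseteq\mathcal E_n$, the sum $Y=\sum_{e\in A}(X_e-m_e)$ satisfies $|\partial_{e'}Y|\le C$. As in Chatterjee (2007), identity (4.1) gives $\mathbb EY^k\le C|A|\,\mathbb E(1+|Y|)^{k-2}$. Thus
$$
\sum_{e\in A}(X_e-m_e)=O_k(|A|^{1/2}).\tag{A.3}
$$

Now let $A$ have bounded size, and put $y_B=\prod_{e\in B}y_e$. Write $V=\sum_{B\subseteq A}J_By_B$, where the $J_B$ depend only on the coordinates outside $A$. Counting the injections whose image contains $B$ gives $|J_B|\le Cn^{2-v(B)}$, where $v(B)$ is the number of vertices of $B$. If $|B|\ge2$, then $v(B)-2\ge(v(B)-1)/2\ge r(B)/2$. It follows that
$$
|J_B|\le Cn^{-r(B)/2}\quad(|B|\ge2),\qquad J_{\{e\}}=h_e+O(n^{-1}).\tag{A.4}
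$$

Let $A_1\subseteq A$, and let $\chi$ be a function of the coordinates in $A\setminus A_1$ with $|\chi|\le1$. Given the coordinates outside $A$, the density with respect to $\mathbb P_0$ is a bounded multiple of $\prod_{B\ne\varnothing}\{1+(\exp(J_By_B)-1)\}$. Expand this product. A summand that does not involve some $e\in A_1$ contributes nothing to $\mathbb E\{\chi y_{A_1}\}$, because $\mathbb E_0y_e=0$. Hence
$$
|\mathbb E\{\chi\,y_{A_1}\}|\le C\sum_{\mathcal B}\mathbb E\prod_{B\in\mathcal B}|J_B|,\tag{A.5}
$$
where $\mathcal B$ ranges over families of nonempty subsets of $A$ that cover $A_1$.

**Step 2: the bound on $h$.** Put $\zeta=n^{-1/2}+\|h_{12}^2\|_k$. We first show that
$$
\tau_Q(1,2)=O_k(\zeta)\quad\text{if }Q\text{ has at least two edges}.\tag{A.6}
$$
Expand $\mathbb E\tau_Q(1,2)^k$ as an average over $k$-tuples of copies of $Q$. Call a copy *separate* if no other copy uses any of its nonroot vertices. The proportion of tuples with exactly $l$ nonseparate copies is $O(n^{-l/2})$.

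Choose two edges in each separate copy, and let $A_1$ be the set of chosen edges. Each occurs only once in the product, so (A.5) applies. Fix a cover $\mathcal B$. Suppose that exactly $j$ separate copies have a chosen edge $e$ with $\{e\}\notin\mathcal B$, and pick one such edge from each.

Each picked edge has an endpoint on no other picked edge, so these edges have rank $j$. They are covered by members of $\mathcal B$ of size at least two, which together contribute $O(n^{-j/2})$ by (A.4). Each of the other $k-l-j$ separate copies supplies two factors $J_{\{e\}}$, and all further factors are bounded. By Hölder's inequality, the contribution is $O(n^{-(l+j)/2}\zeta^{k-l-j})=O(\zeta^k)$. This proves (A.6).

By (5.2), (5.4) and (A.6), both $pq\,h_{ij}$ and $m_{ij}-p$ equal
$$
\lambda_1(\delta_i+\delta_j)+(\lambda_0-2\lambda_1)\tau_{K_2}+O_k(\zeta).
$$
Averaging over all pairs and using (A.3) gives $(1-\lambda_0)\tau_{K_2}=O_k(\zeta)$. Averaging over $j$ alone then gives $(1-\lambda_1)\delta_i=O_k(\zeta)$. These are linearized mean-field equations of the kind used by Chatterjee and Dey (2010). Since $\lambda_0,\lambda_1\le\theta$, we conclude that
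$$
\|h_{12}\|_k\le C\bigl(n^{-1/2}+\|h_{12}^2\|_k\bigr).
$$
Lemma 5.1 gives $\|h_{12}^2\|_k\le\varepsilon\|h_{12}\|_k+O(\exp(-cn/k))$. Taking $\varepsilon=1/(2C)$ proves $h_{12}=O_k(n^{-1/2})$.

**Step 3: the rank bounds.** We now have $J_B=O_k(n^{-r(B)/2})$ for all nonempty $B$ and all $k$. By Hölder's inequality and subadditivity of the rank, (A.5) becomes
$$
|\mathbb E\{\chi\,y_{A_1}\}|\le Cn^{-r(A_1)/2}.\tag{A.7}
$$

Add one root to each rootless component of $Q$. By Minkowski's inequality, it suffices to bound the density with the images of all roots fixed. There remain $r=r(Q)$ nonroot vertices.

In the expansion of the $k$th moment, call a nonroot vertex *private* if exactly one copy uses it. The proportion of tuples with $j$ private vertices is $O(n^{-(kr-j)/2})$. Let $A_1$ be the set of edges at private vertices. Each of them occurs once in the product.

From any private vertex, follow a path in its copy towards a root. This reaches a nonprivate vertex using only edges of $A_1$. So every component of $A_1$ contains a nonprivate vertex, and $r(A_1)\ge j$. By (A.7), the $k$th moment is $O(n^{-kr/2})$. The bound for $\tau_H$ follows by adjoining two isolated roots and averaging over their images.

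**Step 4: single edges.** By (A.3), (5.4) and Steps 2 and 3,
$$
\tau_{K_2}=\langle\psi(h)\rangle+O_k(n^{-1})=\lambda_0\tau_{K_2}+\lambda_2\tau_{P_3}+O_k(n^{-1}).
$$
Hence $\tau_{K_2}=O_k(n^{-1})$. The last assertion follows from
$$
\tau_{K_2}^2=(1+O(n^{-1}))\tau_{2K_2}+O(n^{-1})\tau_{P_3}+O(n^{-2}).\qquad∎
$$

### A.3 Proof of Lemma 5.3

Put $r^*=\sum_lr(Q_l)$. The glued graph together with the edge $ab$ has rank $r^*+1$, so $r(G)\ge r^*$.

Classify tuples of injections by their pattern of coincidences among nonroot vertices. The proportion of each pattern is rational in $n$. It is $1+O(n^{-1})$ for the pattern without coincidences. It is $O(n^{-u})$ for a pattern that lowers the number of vertices by $u\ge1$.

Such a pattern produces a loopless multigraph which, together with $ab$, has rank at least $r^*+1-u$. Every power of $y_e$ is an affine function of $y_e$. The contribution of the pattern is therefore a combination of densities $\tau_{G'}$, where $G'$ is obtained by making each multiple edge simple or deleting it.

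The multiple edges and $ab$ have their endpoints among the roots and the shared vertices. There are at most $u+2$ such vertices, so these edges have rank at most $u+1$. Thus $r(G')\ge r^*+1-u-(u+1)=r^*-2u$. ∎

### A.4 Proof of Lemma 5.4

Write $G\prec H$ if $r(G)<r(H)$, or if $r(G)=r(H)$ and $v(G)>v(H)$. Since $v(G)\le2r(G)$, each graph has finitely many predecessors. Both claims are trivial for the empty graph.

Let $r=r(H)\ge1$ and $j\ge1$. In (5.3), replace $\psi$ by its Taylor polynomial of degree $j$. By Lemma 5.2, the error is $O_2(n^{-(r+j)/2})$. Substitute (5.4) and apply Lemma 5.3.

All resulting terms have weight at least $r+1$, except possibly those obtained by multiplying $\tau_{H^{ab}}$ by exactly one of the four leading terms of (5.4). The latter have weight at least $r$. If such a term has weight exactly $r$ and positive order, then its graph has rank less than $r$. The terms of order zero come from the following gluings.

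- Attaching $Q_a$ gives $H$ if $b$ is a leaf of $H$, and otherwise a graph with more vertices. The same holds with $a$ and $b$ exchanged.
- Attaching $Q_0$ gives $H$ if both $a$ and $b$ are leaves, and otherwise a graph with more vertices.
- Attaching $Q_{ab}$ subdivides the edge $ab$ and gives rank $r+1$.

Collecting the multiples of $\tau_H$, we obtain
$$
\gamma_H\tau_H=-L\tau_H+\Sigma_1+\Sigma_2+O_2(n^{-(r+j)/2}).\tag{A.8}
$$
Here $\Sigma_1$ is a finite sum of terms of weight at least $r+1$, and $\Sigma_2$ is a finite sum of terms of weight $r$ whose graphs precede $H$. The number $\gamma_H$ is a sum over the edges of $H$. An edge contributes $1$, $1-\lambda_1$ or $1-\lambda_0$ according as it has zero, one or two endpoints that are leaves. In particular, $\gamma_H\ge1-\theta$.

For the first claim, take $j=1$ and use induction along $\prec$. Lemma 5.2 and the induction hypothesis give $\operatorname{sd}(\Sigma_1+\Sigma_2)=O(n^{-(r+1)/2})$. By (4.2), (5.2) and Lemma 5.2,
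$$
\operatorname{Cov}(\tau_H,-L\tau_H)\le Cn^2\cdot n^{-4}\cdot n^{-(r-1)}=Cn^{-(r+1)}.
$$
Taking the covariance of (A.8) with $\tau_H$, we find
$$
(1-\theta)\operatorname{sd}(\tau_H)^2\le Cn^{-(r+1)}+Cn^{-(r+1)/2}\operatorname{sd}(\tau_H),
$$
which proves the claim.

For the second claim, we show by induction on $j$ that every $\mathbb E_s\tau_H$ is a polynomial in $1/n$, with coefficients continuous in $s$, plus $O(n^{-(r(H)+j)/2})$. The case $j=0$ is Lemma 5.2.

For $j\ge1$, use an inner induction along $\prec$. Take expectations in (A.8), recalling that $\mathbb EL\tau_H=0$. Apply the hypothesis for $j-1$ to the graphs in $\Sigma_1$, and the inner hypothesis to those in $\Sigma_2$. Each error is $O(n^{-(r+j)/2})$. The coefficients in $\Sigma_1$ and $\Sigma_2$ are polynomial in $s$, and are bounded rational functions of $n$, so they can be expanded in $1/n$. Dividing by $\gamma_H$, which is continuous in $s$ and at least $1-\theta$, completes the induction. ∎
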